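# Cancellation and isoperimetry for bounded domains

Claude

*Autonomous unpublished manuscript*

**Abstract** *We prove a cancellation theorem for bounded domains. If $M\times N$ is biholomorphic to a bounded domain and $M$ has a cocompact group of automorphisms, then every relatively compact subset of $M$ embeds holomorphically in $\mathbb C^{\dim M}$. It follows that the metric and convexity properties associated with uniform squeezing do not characterize the bounded domains among coverings of projective manifolds, even after multiplication by an arbitrary factor. We also prove a linear isoperimetric inequality on every uniformly squeezing domain, without using Kähler hyperbolicity.*

## §0 Introduction

Which compact complex manifolds are covered by bounded domains? Yeung [Y] approached this question through the following notion, which is closely related to the holomorphic homogeneous regular manifolds of Liu-Sun-Yau [LSY].

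**Definition 1.** A bounded domain $M\subset\mathbb C^n$ is *$(a,b)$-uniformly squeezing* if for each $x\in M$ there is a holomorphic embedding $\varphi_x:M\to\mathbb C^n$ with $\varphi_x(x)=0$ and $B_a(0)\subset\varphi_x(M)\subset B_b(0)$.

A bounded domain with a compact quotient is of this kind. Yeung showed that on such domains the Kobayashi, Carathéodory, Bergman and Kähler-Einstein metrics $g_K,g_C,g_B,g_{KE}$ are complete and quasi-isometric, and that the last two have bounded geometry. He remarked that a criterion for uniformization by a bounded domain would have to include both analytic and topological conditions.

One might hope that the topological conditions disappear after multiplication by a large polydisc, since a submanifold of $\mathbb C^N$ with trivial normal bundle can be thickened to an open set. Our first result shows that boundedness prevents this.

**Theorem 1.** *Let $M$ and $N$ be connected complex manifolds of dimensions $m$ and $k$. Assume that a group $\Gamma\subset\mathrm{Aut}(M)$ acts cocompactly on $M$, and that there is a bounded injective holomorphic map $M\times N\to\mathbb C^{m+k}$. Then every relatively compact open subset of $M$ admits an injective holomorphic map to $\mathbb C^m$.*

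Nothing is assumed about $N$, and $\Gamma$ need not be discrete. The theorem gives the following examples.

**Theorem 2.** *(a). For each $m\ge2$ there is a Kähler hyperbolic projective $m$-fold $X$, whose universal covering is a closed submanifold of a polydisc, such that no product $X\times Y$ with a connected complex manifold $Y$ has a Galois covering biholomorphic to a bounded domain.*

*(b). There is a Galois covering $P$ of a product of two compact Riemann surfaces with the following properties.*

1. *$P$ is hyperconvex, has trivial holomorphic tangent bundle, and is an increasing union of open sets biholomorphic to bounded domains in $\mathbb C^2$.*
2. *The metrics $g_K,g_C,g_B,g_{KE}$ of $P$ are complete and quasi-isometric. Both $g_B$ and $g_{KE}$ have bounded geometry, and their Kähler forms have bounded primitives.*
3. *Neither $P$ nor any product $P\times N$ is biholomorphic to a bounded domain.*

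The obstruction in (b) is therefore invisible on every compact subset of $P$.

Our second topic is isoperimetry. In [Y], positivity of the bottom of the spectrum and a linear isoperimetric inequality are deduced from the assertion that uniformly squeezing domains are Kähler hyperbolic. The proof of that assertion uses [Y, Lemma 4], which is false as stated (see §4). We prove the spectral statement and the top-dimensional inequality by a different method.

**Theorem 3.** *Let $M\subset\mathbb C^n$ be $(a,b)$-uniformly squeezing, and let $g$ be $g_B$ or $g_{KE}$. There is a constant $h>0$, depending only on $n$ and $b/a$, such that*
$$h\int_M|u|\,dV_g\le\int_M|\nabla u|_g\,dV_g$$
*for all compactly supported Lipschitz functions $u$.*

**Corollary 1.** *In the situation of Theorem 3, the following hold.*

*(a). $h\,\mathrm{vol}(U)\le\mathrm{vol}(\partial U)$ for every smoothly bounded $U\Subset M$.*

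*(b). The spectrum of the Laplacian on functions lies in $[h^2/4,\infty)$.*

*(c). The volume form is, in the sense of currents, the differential of a bounded form.*

The two lines of argument combine as follows.

**Corollary 2.** *Let $M$ be a connected Galois covering of a compact Kähler manifold of positive dimension. Suppose that $M\times N$ is biholomorphic to a bounded domain for some $N$, possibly a point. Then the deck group of $M$ is not amenable. If $M$ is a Riemann surface, it is planar.*

Bounded holomorphic functions alone do not give these conclusions. Lin and Zaidenberg [LZ] constructed Carathéodory hyperbolic coverings of compact Riemann surfaces with solvable deck group.

The passage to limits along orbits in §2 belongs to the scaling method of Wong, Rosay and Frankel (cf. [Fr]). Our addition is the selection of a limit by two successive applications of the maximum principle. Exhaustions such as the one in Theorem 2(b) are the subject of the union problem studied by Fornæss and Sibony [FS]. The argument of §3 adapts the idea by which Cheeger and Gromov [CG1] compared $L^2$-cohomology with ordinary cohomology on amenable coverings. Bowen [Bo] obtained related lower bounds for Cheeger constants from $L^2$-Betti numbers.

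These results fall short of answering the main questions. We give necessary conditions for uniformization by a bounded domain, but no characterization. We also do not decide whether every compact quotient of a bounded domain is Kähler hyperbolic: Corollary 1(c) concerns $\omega^n$ and not $\omega$.

## §1 Terminology and preliminaries

We write $\Delta$ for the unit disc. An action of $\Gamma$ on $M$ is *cocompact* if $M=\Gamma A$ for some compact set $A$. A Riemannian manifold has *bounded geometry* if it is complete, has bounded sectional curvature, and has injectivity radius bounded below. The closed $1$-neighbourhood of a set $A$ is denoted by $T_1(A)$.

For a holomorphic $n$-form $\psi$ on an $n$-dimensional Kähler manifold, define $|\psi|$ by $|\psi|^2dV=i^{n^2}\psi\wedge\bar\psi$. The *Bergman density* is
$$B=\sum_j|\psi_j|^2,$$
where $\{\psi_j\}$ is an orthonormal basis of the square integrable holomorphic $n$-forms. These forms are harmonic. Hence under bounded geometry the mean value inequality gives a uniform upper bound for $B$.

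We say that an oriented $2n$-manifold $M$ has *trivial intersection form* if $\int_M\theta\wedge\theta'=0$ for all closed compactly supported $n$-forms $\theta,\theta'$. Equivalently, any two compact real $n$-cycles have intersection number zero. An open subset of $\mathbb C^n$ has this property, since $H^n_c(\mathbb C^n)=0$. The property holds for $M$ as soon as it holds for all relatively compact open subsets.

The next lemma is contained in [Y]. We recall the proof to make clear that it is independent of [Y, Lemma 4].

**Lemma 1.** *On an $(a,b)$-uniformly squeezing domain, $g_B$ has bounded geometry and $B\ge c>0$. The bounds depend only on $n$ and $b/a$.*

**Proof** By scaling, take $a=1$. Let $K$ be the Bergman kernel of $\varphi_x(M)$. For $z\in B_{1/2}(0)$, monotonicity of the kernel gives
$$\mathrm{vol}(B_b)^{-1}\le K(z,z)\le\mathrm{vol}(B_{1/2})^{-1}.$$
We have $|K(z,w)|^2\le K(z,z)K(w,w)$, and $K$ is holomorphic in $(z,\bar w)$. The Cauchy estimates therefore bound all derivatives of $\log K(z,z)$ on $B_{1/4}(0)$. Testing the extremal definition of $g_B$ on affine functions vanishing at $z$ bounds $g_B$ from below by a fixed multiple of the Euclidean metric there.

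Thus each point of $M$ is the centre of a chart of fixed size in which $g_B$ and its inverse have uniformly bounded derivatives. All the assertions follow. ∎

We also use the following theorem of Cheeger and Gromov.

**Proposition 1** ([CG2]). *Let $M$ be a complete Riemannian manifold of bounded sectional curvature, and let $A\subset M$ be compact. There is a compact domain $Y$ with smooth boundary $\Sigma$ such that*
$$A\subset Y\subset T_1(A),\qquad \mathrm{vol}(\Sigma)\le C\,\mathrm{vol}(T_1(A)\setminus A),\qquad |II_\Sigma|\le C.$$
*The constant $C$ depends only on the dimension and the curvature bound.*

**Lemma 2.** *Let $M$ have bounded geometry, and let $\Sigma$ be as in Proposition 1. The Hodge Laplacian of $\Sigma$ has at most $C\,\mathrm{vol}(\Sigma)$ eigenvalues in $[0,1]$, counted with multiplicity.*

**Proof** By the Gauss equation, $\Sigma$ has bounded curvature. Its intrinsic balls of a fixed small radius are graphs with bounded slope in normal coordinates, so their volumes are bounded below. The scalar heat kernel at time $1$ is therefore uniformly bounded. By the Weitzenböck formula and Kato's inequality, so is the heat kernel on forms. The number of eigenvalues in $[0,1]$ is at most $e$ times the heat trace at time $1$. ∎

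## §2 Cancellation

If $k=0$, Theorem 1 is trivial. Otherwise we may replace $N$ by a coordinate ball, and so assume that $N$ is the unit ball of $\mathbb C^k$. Let $F:M\times N\to\mathbb C^{m+k}$ be the given map.

An injective holomorphic map between manifolds of the same dimension has invertible differential. In particular $\partial F/\partial y$ has rank $k$, where $y$ is the coordinate on $N$. For a holomorphic map $G:M\times N\to\mathbb C^{m+k}$, write $G=(G',G'')$ with $G'\in\mathbb C^k$ and $G''\in\mathbb C^m$, and put
$$J_G(x)=\det\frac{\partial G'}{\partial y}(x,0).$$
This is a holomorphic function on $M$. After permuting the coordinates of $\mathbb C^{m+k}$, we may assume that $J_F\not\equiv0$.

Let $\mathcal F$ be the closure of
$$\{F\circ(\gamma\times\mathrm{id}):\gamma\in\Gamma\}$$
for locally uniform convergence. It is compact by Montel's theorem, and it is invariant under $\Gamma$.

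**Lemma 3.** *There is $G\in\mathcal F$ of the form $G(x,y)=G_0(y)$ such that $G_0':N\to\mathbb C^k$ has invertible differential at $0$.*

**Proof** Put
$$s=\sup\{|J_G(x)|:G\in\mathcal F,\ x\in M\}.$$
Then $s>0$, and $s<\infty$ by the Cauchy estimates in $y$. Write $M=\Gamma A$ with $A$ compact. Since $J_{G\circ(\gamma\times\mathrm{id})}=J_G\circ\gamma$, the supremum may be taken over the compact set $\mathcal F\times A$, and so it is attained.

If it is attained at $(G,x)$, the maximum principle shows that $J_G$ is constant. Hence
$$\mathcal F_1=\{G\in\mathcal F:|J_G|\equiv s\}$$
is non-empty. It is also compact and $\Gamma$-invariant.

Choose a dense sequence $\{y_l\}$ in $N$, and define
$$\Phi_G(x)=\sum_{l\ge1}2^{-l}|G(x,y_l)|^2.$$
The series converges uniformly, so $\Phi_G(x)$ is continuous in $(G,x)$ and plurisubharmonic in $x$. As before, its supremum over $\mathcal F_1\times M$ is attained at some $(G,x)$. For this $G$, the function $\Phi_G$ is constant.

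Each term of the series is plurisubharmonic, so
$$i\partial\bar\partial|G(\cdot,y_l)|^2=0$$
for all $l$. Thus $G(\cdot,y_l)$ is constant for every $l$. By continuity, $G$ is independent of $x$. Finally $G\in\mathcal F_1$, so $|\det dG_0'(0)|=s>0$. ∎

The first maximization ensures that the limit does not collapse $N$. The second ensures that it does collapse $M$.

**Proof of Theorem 1** Let $G$ be given by Lemma 3. Choose $\gamma_j\in\Gamma$ such that
$$F_j=F\circ(\gamma_j\times\mathrm{id})\longrightarrow G.$$
Every $F_j$ is injective. Put $p=G_0'(0)$. Choose a closed ball $\bar D\subset N$ centred at $0$ on which the equation $G_0'(y)=p$ has only the solution $0$. This solution is simple.

Let $U\Subset M$ be open. For large $j$,
$$\sup_{\bar U\times\partial D}|F_j'(x,y)-G_0'(y)|<\min_{\partial D}|G_0'(y)-p|.$$
By Rouché's theorem for holomorphic maps, for each $x\in U$ the equation $F_j'(x,y)=p$ has exactly one solution $y_j(x)\in D$, and this solution is simple. The implicit function theorem shows that $y_j$ is holomorphic.

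The graph of $y_j$ is mapped by $F_j$ injectively into $\{p\}\times\mathbb C^m$. Therefore
$$x\longmapsto F_j''(x,y_j(x))$$
is an injective holomorphic map from $U$ to $\mathbb C^m$. ∎

For manifolds covered by bounded domains, the theorem takes the following form.

**Proposition 2.** *Let $\Omega\to W$ be a Galois covering, with $\Omega$ a bounded domain. Suppose that $W$ contains an open set biholomorphic to $X\times D$, where $X$ is a connected compact complex manifold and $D$ is a ball. Then each component $M$ of the preimage of $X\times\{0\}$ has trivial intersection form.*

**Proof** Since $D$ is simply connected, the component of the preimage of $X\times D$ containing $M$ is biholomorphic to $M\times D$. Moreover $M\to X$ is a Galois covering. Theorem 1 therefore applies to $M\times D\subset\Omega$, and every relatively compact open subset of $M$ is biholomorphic to an open subset of $\mathbb C^{\dim X}$. ∎

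## §3 The isoperimetric inequality

The domain structure enters only through the Bergman density and the intersection form. We prove the corresponding general statement.

**Proposition 3.** *Let $M$ be an $n$-dimensional Kähler manifold of bounded geometry with trivial intersection form, and suppose that $B\ge c>0$. Then*
$$\int_M|u|\le C\int_M|\nabla u|$$
*for all compactly supported Lipschitz functions $u$. The constant depends only on $n$, $c$ and the bounds on the geometry.*

Throughout this section, $C$ denotes a constant of this kind.

**Lemma 4.** *Let $Y$ and $\Sigma$ be as in Proposition 1. Then*
$$\int_YB\,dV\le C\,\mathrm{vol}(\Sigma).$$

**Proof** Let $\iota:\Sigma\to M$ be the inclusion. Let $\mathcal E$ be the span of the eigenforms of degree $n$ of the Hodge Laplacian $\Delta_\Sigma$ with eigenvalue at most $1$. By Lemma 2, $\dim\mathcal E\le C\,\mathrm{vol}(\Sigma)$.

Let $\psi$ be a holomorphic $n$-form with $\iota^*\psi\perp\mathcal E$. We claim that
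$$\int_Y|\psi|^2\le C\int_\Sigma|\psi|^2.\tag{3.1}$$

The form $\iota^*\psi$ is closed and orthogonal to the harmonic forms. Hence $\beta=d^*\Delta_\Sigma^{-1}\iota^*\psi$ satisfies
$$d\beta=\iota^*\psi,\qquad \|\beta\|^2=\langle\Delta_\Sigma^{-1}\iota^*\psi,\iota^*\psi\rangle\le\|\iota^*\psi\|^2.$$
Extend $\beta$ to a smooth form $\tilde\beta$ on $Y$, and put $\theta=\psi-d\tilde\beta$. Then $\theta$ is closed and $\iota^*\theta=0$. It therefore defines a class in
$$H^n(Y,\Sigma)=H^n_c(\mathrm{int}\,Y).$$
Since the intersection form is trivial, $\int_Y\theta\wedge\bar\theta=0$.

By Stokes' theorem and $\iota^*\theta=0$, we also have $\int_Y\theta\wedge d\bar{\tilde\beta}=0$. Adding the two identities gives $\int_Y\theta\wedge\bar\psi=0$. Thus
$$\int_Y\psi\wedge\bar\psi=\int_Yd\tilde\beta\wedge\bar\psi=\int_\Sigma\beta\wedge\iota^*\bar\psi.$$
The Cauchy-Schwarz inequality now gives (3.1).

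Let $V$ be a finite-dimensional space of square integrable holomorphic $n$-forms on $M$. The subspace
$$V_0=\{\psi\in V:\iota^*\psi\perp\mathcal E\}$$
has codimension at most $\dim\mathcal E$. Choose an orthonormal basis $\{\psi_j\}$ of $V$ extending one of $V_0$.

Each basis vector outside $V_0$ contributes at most $1$ to $\sum_j\int_Y|\psi_j|^2$. For the others we use (3.1). Since $B$ is bounded above,
$$\int_Y\sum_j|\psi_j|^2\le\dim\mathcal E+C\int_\Sigma B\le C\,\mathrm{vol}(\Sigma).$$
Now let $V$ increase to a dense subspace. ∎

**Proof of Proposition 3** By Lemma 4, Proposition 1 and the bound $B\ge c$,
$$\mathrm{vol}(A)\le C\,\mathrm{vol}(T_1(A)\setminus A)\tag{3.2}$$
for every compact set $A$. We pass from (3.2) to the stated inequality by the usual discretization (cf. [Ka]).

Choose a maximal $1$-separated set $\{x_i\}$, and let $D_i$ be the closed unit ball centred at $x_i$. These balls cover $M$, and their volumes lie between two positive constants. Write $i\sim j$ if $i\ne j$ and $d(x_i,x_j)\le3$. This defines a graph of bounded degree.

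Let $S$ be a finite set of indices, and put $A=\bigcup_{i\in S}D_i$. Then $|S|\le C\,\mathrm{vol}(A)$. Every point of $T_1(A)\setminus A$ lies in some $D_j$ with $j\notin S$ adjacent to an element of $S$. So (3.2) gives
$$|S|\le C\,\#\{(i,j):i\in S,\ j\notin S,\ i\sim j\}.\tag{3.3}$$

Let $u_i$ be the mean of $|u|$ on $D_i$. Apply (3.3) to $S=\{i:u_i>t\}$ and integrate over $t>0$. This yields
$$\sum_iu_i\le C\sum_{i\sim j}|u_i-u_j|.$$
Under a lower Ricci bound, the $L^1$ Poincaré inequality holds uniformly on balls of radius $4$ [Bu]. Hence, for $i\sim j$,
$$|u_i-u_j|\le C\int_{B(x_i,4)}|\nabla u|.$$
These balls have bounded overlap, and $\int_M|u|\le C\sum_iu_i$. The proposition follows. ∎

**Proof of Theorem 3** For $g_B$, apply Proposition 3 together with Lemma 1. The inequality passes to quasi-isometric metrics. The metrics $g_{KE}$ and $g_B$ are quasi-isometric, with constants depending only on $n$ and $b/a$, by [Y, Theorem 2(a)]. ∎

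## §4 Examples

**Coverings inside the polydisc.** Let $S$ be a compact Riemann surface of genus at least two, and let $m\ge1$. Take a very ample line bundle $L$ on $S^{m+1}$ that generates $3$-jets.

The singularity
$$z_0^3+z_1^2+\dots+z_m^2=0$$
is determined by its $3$-jet, so some member of $|L|$ has this singularity at a given point. Let $X$ be a sufficiently close smooth member of $|L|$.

The intersection of $X$ with a small ball around that point is a Milnor fibre $Q$ of the singularity. It is homotopy equivalent to a wedge of two $m$-spheres, and it contains two $m$-cycles with intersection number $\pm1$ (cf. [Mi]).

Let $M$ be the preimage of $X$ in $\Delta^{m+1}$. By the Lefschetz theorem, $M$ is connected, and it is simply connected if $m\ge2$. Since $Q$ lies in a ball of $S^{m+1}$, it lifts to $M$. Hence $M$ has non-trivial intersection form.

The Poincaré form of the polydisc has a bounded primitive. Its restriction to $M$ shows that $X$ is Kähler hyperbolic in the sense of [Gr].

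**Proof of Theorem 2(a)** Take $m\ge2$. Then $Q$ is simply connected, so it lifts to every covering of $X$. No covering of $X$ therefore has trivial intersection form.

If $\dim Y=0$, this already shows that no covering of $X$ is a domain. If $\dim Y>0$, the product $X\times Y$ contains $X\times D$ for a ball $D$. Proposition 2 then excludes a Galois covering by a bounded domain. ∎

**Proof of Theorem 2(b)** Take $m=1$, and put $P=M\times\Delta$. This is a Galois covering of $X\times S$.

(1). The function $\max(|z_1|,|z_2|,|w|)-1$ is a bounded plurisubharmonic exhaustion of $P\subset\Delta^2\times\Delta$. Holomorphic vector bundles on the open Riemann surface $M$ are trivial, so $P$ has trivial tangent bundle.

Since $M$ is Stein and its normal bundle in $\mathbb C^2$ is trivial, there is a holomorphic map $\nu:M\to\mathbb C^2$ that is everywhere transverse to $M$. For $U\Subset M$ and small $\epsilon>0$, the map
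$$(x,w)\longmapsto x+\epsilon w\,\nu(x)$$
embeds $U\times\Delta$ as a bounded open subset of $\mathbb C^2$. Exhausting $M$ by connected sets $U$ proves (1).

(2). On $M$, the Kobayashi and Kähler-Einstein metrics are multiples of the Poincaré metric. The Carathéodory metric is non-degenerate because $M\subset\Delta^2$. The Bergman metric is non-degenerate because $M$ is complete Kähler and carries a bounded strictly plurisubharmonic function [BD, Lemma 1.2].

By the product formulas, the four metrics on $P$ are continuous and non-degenerate. They are invariant under a cocompact group, so they are complete and quasi-isometric. For the same reason, $g_B$ and $g_{KE}$ have bounded geometry.

Since $H^2(X,\mathbb R)$ is one-dimensional, every area form on $X$ is cohomologous to a multiple of the restricted Poincaré form of $S^2$. Its lift to $M$ therefore has a bounded primitive. The Kähler forms of $g_B$ and $g_{KE}$ are sums of such lifts and multiples of the Poincaré form of $\Delta$. This proves (2).

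(3). If $P\times N=M\times(\Delta\times N)$ were a bounded domain, Theorem 1 would show that $M$ has trivial intersection form. This is false. ∎

**The Jacobian estimate of [Y].** Lemma 4 of [Y] asserts that the derivative at $0$ of
$$\log|\det d(\varphi_x\circ\varphi_y^{-1})|^2$$
is bounded independently of $x$ and $y$. On $\Delta^2$, take
$$\varphi_0(z,w)=\bigl(z,\ e^{-(1+z)/(1-z)}w\bigr).$$
Its image contains $B_{e^{-3}}(0)$ and lies in $B_{\sqrt2}(0)$. For $y=(t,0)$ with $0<t<1$, take
$$\varphi_y^{-1}(z,w)=\Bigl(\frac{z+t}{1+tz},\ w\Bigr).$$
These are uniform squeezing coordinates with fixed constants. However,
$$\frac{\partial}{\partial z}\log|\det d(\varphi_0\circ\varphi_y^{-1})|^2\Big|_{0}=-\frac{2(1+t)}{1-t}-2t,$$
which is unbounded as $t\to1$. The bidisc is of course Kähler hyperbolic. The example shows that the estimate does not follow from the squeezing condition.

## §5 Geometric consequences

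**Proof of Corollary 1** For (a), approximate the characteristic function of $U$ by Lipschitz functions.

For (b), apply Theorem 3 to $u^2$ and use the Cauchy-Schwarz inequality. This gives $h\|u\|_2\le2\|\nabla u\|_2$.

For (c), Theorem 3 says that the functional $\nabla u\mapsto\int_Mu$ is bounded for the $L^1$ norm. By the Hahn-Banach theorem, there is a measurable vector field $\xi$ with $|\xi|\le1/h$ and $\mathrm{div}\,\xi=1$ in the sense of distributions. The contraction of $\xi$ with the volume form is the required primitive. ∎

**Proof of Corollary 2** By Theorem 1, $M$ has trivial intersection form. If $M$ is a Riemann surface, it therefore has genus zero, and it is planar by Koebe's theorem.

In any dimension, lift a Kähler metric from the compact quotient. The lift has bounded geometry. If $F$ is the bounded embedding of $M\times N$ and $y_0\in N$, then $|F(\cdot,y_0)|^2$ is a bounded strictly plurisubharmonic function on $M$.

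By Hörmander's method (cf. [BD, Lemma 1.2]), for each point of $M$ there is a square integrable holomorphic form of top degree that does not vanish there. Thus $B>0$. Since $B$ is continuous and invariant under the deck group, it has a positive lower bound.

Proposition 3 now applies. As in Corollary 1(b), the bottom of the spectrum of $M$ is positive. By the theorem of Brooks [Br], the deck group is not amenable. ∎
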